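\documentclass[10pt]{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label={\normalfont (\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}[1]{{#1}^R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}

\title{The highest avoidability index of formulas with reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu(n)$ be the highest avoidability index of an avoidable formula with reversal on $n$ variables. Currie, Mol, and Rampersad showed that $\mu(n)=n+2$ for $n\in\{1,2,3\}$, and Ochem gave a logarithmic lower bound in general. We prove that $\mu(n)$ grows linearly, but that it is not $n+2$, nor even $n+o(n)$. For every $n$,
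\[
\max\left\{n-3,\ \tfrac{778}{777}n-101\right\}\leq\mu(n)\leq \tfrac83n+16.
\]
We also show that four one-way variables are necessary and sufficient for linear growth.
\end{abstract}

\section{Preliminaries}

Let $\Sigma$ be a set of \emph{variables}, and let $\rev{\Sigma}=\{\rev{x}\colon x\in\Sigma\}$. A \emph{formula with reversal} $\phi$ consists of finitely many nonempty words over $\Sigma\cup\rev{\Sigma}$, its \emph{fragments}, which we separate by dots. A formula with one fragment is a \emph{pattern}, and a formula with no letter from $\rev{\Sigma}$ is \emph{classical}. The \emph{factors} of $\phi$ are the factors of its fragments. Erasing every superscript $R$ gives the \emph{flattening} $\phi^\flat$.

The formula $\phi$ \emph{occurs} in a word $w$ \emph{through} a non-erasing morphism $h$ if $h(\rev{x})$ is the mirror image of $h(x)$ for every variable $x$, and $h$ sends every fragment to a factor of $w$. If there is no such $h$, then $w$ \emph{avoids} $\phi$. The \emph{avoidability index} $\ind(\phi)$ is the least $k$ such that some $\omega$-word on $k$ letters avoids $\phi$. We call $\phi$ \emph{avoidable} if such a $k$ exists, and \emph{unavoidable} otherwise. In particular, the empty formula is unavoidable.

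A variable $x$ of $\phi$ is \emph{two-way} if $x$ and $\rev{x}$ both appear in $\phi$, and \emph{one-way} otherwise. Exchanging $x$ with $\rev{x}$ does not change the set of words avoiding $\phi$, so we always assume that one-way variables appear without a superscript. Let $\mu(n)$ be the supremum of $\ind(\phi)$ over all avoidable formulas with reversal on at most $n$ variables. Let $\mu(m,r)$ be the supremum over those with at most $m$ two-way variables and at most $r$ one-way variables.

We index $\omega$-words from $1$. If $u=w_i\dots w_j$, then $u$ \emph{appears at position} $i$ of $\mathbf w=w_1w_2\dots$, and this appearance \emph{covers} the positions $i,\dots,j$. We call $u$ an \emph{interior factor} of $vuv'$ when $v$ and $v'$ are nonempty. For a positive integer $i$, we write $\nu(i)$ for the exponent of $2$ in $i$.

An $\omega$-word is \emph{recurrent} if each of its factors appears infinitely often. It is well known that for every $\omega$-word on a finite alphabet, there is a recurrent word all of whose factors are factors of the given word. Hence $\ind(\phi)>k$ if and only if $\phi$ occurs in every recurrent word on at most $k$ letters. We often use the following property of a recurrent word: for any factors $u$ and $u'$, there is a nonempty word $v$ such that $uvu'$ is a factor.

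The \emph{Zimin words} are given by $Z_0=\varepsilon$ and $Z_j=Z_{j-1}\zeta_jZ_{j-1}$, where $\zeta_1,\zeta_2,\dots$ are distinct letters. Let $\psi$ be a classical formula. Its \emph{adjacency graph} has two vertices $x^-$ and $x^+$ for each variable $x$, and an edge between $x^+$ and $y^-$ whenever $xy$ is a factor of $\psi$. For a set $S$ of variables, $\delta_S(\psi)$ is obtained by deleting the variables of $S$ from $\psi$ and discarding empty fragments. The following theorem is stated for formulas in \cite[Section 1]{CMR2017}.

\begin{theorem}[Bean, Ehrenfeucht, and McNulty \cite{BEM1979}; Zimin \cite{Zimin1984}]\label{Zimin}
Let $\psi$ be a classical formula on at most $n$ variables.
\begin{enumerate}
\item\label{ZiminWord} The formula $\psi$ is unavoidable if and only if it occurs in $Z_n$. In particular, $\psi$ is avoidable if it has a fragment of length at least $2^n$.
\item\label{Free} If $x^-$ and $x^+$ lie in different components of the adjacency graph of $\psi$, and $\delta_{\{x\}}(\psi)$ is unavoidable, then $\psi$ is unavoidable.
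\end{enumerate}
\end{theorem}

\section{Introduction}

Reversal makes it possible for short formulas to have high avoidability index \cite{CMR2016}. Extending work of Clark \cite{ClarkThesis} on classical formulas, Currie, Mol, and Rampersad \cite{CMR2018} found $n$-avoidance bases for formulas with reversal for $n\leq3$. Such a basis lists the minimally avoidable formulas on $n$ variables, and the highest index of its members is $\mu(n)$. Their main result gives
\[
\mu(n)=n+2\qquad\mbox{for } n\in\{1,2,3\},
\]
the extremal formulas being $xx$, $xyx\cdot\rev{y}$, and $xyzx\cdot\rev{y}\cdot\rev{z}$.

Ochem \cite{Ochem2021} determined the indices that remained unknown in the $3$-avoidance basis, and proved that $\mu(n)$ is unbounded. He showed that for $b\geq2$ and $d=\lcm(1,\dots,b)$, the formula
\begin{equation}\label{Cycle}
y_1y_2\cdot y_2y_3\cdot\ldots\cdot y_dy_1\cdot\rev{y_1}\cdot\ldots\cdot\rev{y_d}
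\end{equation}
is avoidable and has index greater than $b$. Thus $\mu(n)\geq\kappa(n)$, where
\[
\kappa(n)=\min\{k\colon\ \lcm(1,\dots,k)>n\}.
\]
By the prime number theorem, $\kappa(n)\sim\ln n$. Recently, Ochem \cite{Ochem2026} also found classical formulas on $4n+2$ variables with index $\log_2\log_2n+O(1)$.

For avoidable classical patterns on $n$ variables, a linear upper bound on the index is due to Baker, McNulty, and Taylor \cite{BMT1989}, and Mel'nichuk \cite{Melnichuk} lowered it to $2n+4$. These bounds do not carry over by flattening, since an avoidable formula such as $xyx\cdot\rev{y}$ can have an unavoidable flattening. We know of no earlier explicit upper bound on $\mu(n)$ for $n\geq4$.

Here, we determine the order of growth of $\mu(n)$. By Theorem~\ref{Upper}, Theorem~\ref{Theta}, and Corollary~\ref{Lower}, we have
\[
\max\left\{n-3,\ \tfrac{778}{777}n-101\right\}\leq\mu(n)\leq \tfrac83n+16
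\]
for every $n\geq1$. So the linear growth suggested by the first three values is real, but the equality $\mu(n)=n+2$ fails for every $n\geq10^5$. We also describe how the index depends on the two kinds of variables.
\begin{itemize}
\item If $r\leq3$, then $\mu(m,r)=\kappa(m)$ for all sufficiently large $m$ (Theorem~\ref{Three}). In this range, the formulas \eqref{Cycle} are optimal.
\item If $r\geq4$ is fixed, then $\mu(m,r)\sim m$ (Corollary~\ref{Four}).
\item If $r\geq76$ and $m\geq1200r$, then $\frac1{100}\sqrt{mr}\leq\mu(m,r)-m\leq3\sqrt{mr}$ (Corollary~\ref{Lower}).
\end{itemize}

In Section~\ref{Models}, we introduce the words in which we test avoidability. They are a flattened form of the Zimin formulas with reversal of \cite{CMR2017}. The upper bounds are proven in Section~\ref{UpperSection}. As in \cite{BMT1989,Melnichuk}, the idea is that a few variables cannot spoil all of the markers in a suitable word, but we replace the usual induction by a single density argument. The lower bounds are proven in Sections~\ref{ThetaSection} and~\ref{ChiSection}. They use two devices found in \cite[Section 2]{Ochem2026}: forcing two words to be equal by placing them between the same two words of high rank, and cutting a word into repeated pieces. We combine these with strings of two-way variables, which act as rulers, and with a gadget expressing a disjunction. Section~\ref{ThreeSection} treats formulas with at most three one-way variables. None of the proofs uses a computer.

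\section{Models of formulas with reversal}\label{Models}

For an integer $p\geq2$, let $T$ be the word $12\dots(p-1)$ of length $p-1$, and define
\[
\mathbf z_p=z_1z_2\dots=T\zeta_1T\zeta_2T\zeta_1T\zeta_3T\dots.
\]
That is, $z_i=i\bmod p$ if $p\nmid i$, and $z_i=\zeta_{1+\nu(i/p)}$ if $p\mid i$. For every $j\geq0$,
\begin{equation}\label{Toeplitz}
i\equiv i'\not\equiv0\pmod{p2^j}\quad\Longrightarrow\quad z_i=z_{i'}.
\end{equation}
The \emph{rank} $\rk(u)$ of a factor $u$ of $\mathbf z_p$ is the largest $j$ such that $\zeta_j$ appears in $u$, or $0$ if there is no such $j$. Thus $\rk(u)\leq j$ if and only if an appearance of $u$ covers no multiple of $p2^j$.

\begin{definition}
A \emph{model} of a formula with reversal $\phi$ is an occurrence of $\phi^\flat$ in some $\mathbf z_p$ that sends each two-way variable of $\phi$ to a single letter of $T$.
\end{definition}

The next lemma restates the unavoidability of the Zimin formulas with reversal \cite{CMR2017}.

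\begin{lemma}\label{ModelUnavoidable}
If $\phi$ has a model, then $\phi$ is unavoidable.
\end{lemma}

\begin{proof}
Let $f$ be a model in $\mathbf z_p$, and let $\mathbf w$ be recurrent. The words $T_0=T$ and $T_j=T_{j-1}\zeta_jT_{j-1}$ are prefixes of $\mathbf z_p$. Put $g(i)=w_i$ for $1\leq i<p$, and successively choose nonempty words $g(\zeta_j)$ so that each $g(T_j)$ is a factor of $\mathbf w$. Then $\phi^\flat$ occurs in $\mathbf w$ through $g\circ f$. Two-way variables are sent to single letters, so $\phi$ occurs in $\mathbf w$ as well.
\end{proof}

\begin{lemma}\label{Rank}
Let $u,u',v,v'$ be nonempty factors of $\mathbf z_p$.
\begin{enumerate}
\item\label{Position} If $\rk(u)=j$, then $|u|<p2^j$, and all positions at which $u$ appears are congruent modulo $p2^j$.
\item\label{Twice} If $u$ appears at two different positions of $v$, then $\rk(u)<\rk(v)$.
\item\label{Equation} If $vuv'$ and $vu'v'$ are factors of $\mathbf z_p$, and $\max\{\rk(u),\rk(u')\}\leq\min\{\rk(v),\rk(v')\}$, then $u=u'$.
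\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{Position}, the bound on $|u|$ holds because $u$ covers no multiple of $p2^j$. If $j=0$, then the first letter of $u$ fixes its position modulo $p$. If $j\geq1$, then $u$ contains $\zeta_j$, which appears only at positions congruent to $p2^{j-1}$ modulo $p2^j$.

For \ref{Twice}, if both ranks were equal to $j$, then the two positions would differ by at least $p2^j>|v|$.

For \ref{Equation}, let $j=\min\{\rk(v),\rk(v')\}$, and fix appearances of $vuv'$ and $vu'v'$. Applying \ref{Position} to $v$ and $v'$ shows that the starting positions of $u$ and $u'$ are congruent modulo $p2^j$, and so are their lengths. Both lengths are less than $p2^j$, so they are equal. Now \eqref{Toeplitz} gives $u=u'$.
\end{proof}

\section{Avoidable formulas with reversal on $n$ variables have index at most $\frac83n+16$}\label{UpperSection}

We construct words in which each factor determines its position modulo a number much larger than its length.

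\begin{definition}
Let $p\geq3$ and $\gamma\geq1$ be integers. An $\omega$-word is \emph{$(p,\gamma)$-synchronized} if, whenever a nonempty word $u$ appears at two positions that differ by $\Delta>0$, we have
\[
p\mid\Delta\qquad\mbox{and}\qquad|u|\leq\gamma\,2^{\nu(\Delta/p)}.
\]
\end{definition}

Suppose that each letter of a word determines its position modulo some $p\geq3$. Then $ab$ and $ba$ cannot both be factors, for any letters $a$ and $b$. So every occurrence of a formula in such a word sends the two-way variables to single letters. This applies to synchronized words and to $(12\dots p)^\omega$.

\begin{lemma}\label{Density}
Let $\phi$ have at most $m$ two-way variables and at most $r$ one-way variables, and suppose that $m+\gamma r<p$. If $\phi$ occurs in a $(p,\gamma)$-synchronized word, then $\phi$ has a model.
\end{lemma}

\begin{proof}
Let $h$ be the occurrence. It sends two-way variables to single letters, so it is also an occurrence of $\phi^\flat$. For each variable $x$, let $M_x=p2^j$, where $j\geq0$ is least such that $|h(x)|\leq\gamma2^j$. All positions at which $h(x)$ appears are congruent modulo $M_x$. Let $I_x$ be the set of integers that are congruent modulo $M_x$ to a position covered by $h(x)$.

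The set $I_x$ is periodic, with density at most $|h(x)|/M_x\leq\gamma/p$. If $x$ is two-way, then $M_x=p$ and the density is $1/p$. The densities add up to at most $(m+\gamma r)/p<1$, so there is an integer $\xi\leq0$ that belongs to no $I_x$.

If $h(x)=w_i\dots w_{i'}$, define
\[
f(x)=z_{i-\xi}\dots z_{i'-\xi}.
\]
None of these subscripts is a multiple of $M_x$. By \eqref{Toeplitz}, the word $f(x)$ therefore does not depend on the chosen appearance of $h(x)$. It follows that if the $h$-image of a fragment of $\phi^\flat$ appears at position $i$, then its $f$-image appears at position $i-\xi$ of $\mathbf z_p$. If $x$ is two-way, then $f(x)$ is a single letter whose subscript is not a multiple of $p$. So $f$ is a model.
\end{proof}

\begin{lemma}\label{Words}
Let $p$, $\lambda$, and $t$ be positive integers.
\begin{enumerate}
\item\label{Dense} If $6\mid p$, then there is a $(p,1)$-synchronized word on $8p/3$ letters.
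\item\label{Sparse} If $t\geq4$ is even and $p=\lambda t$, then there is a $(p,2\lambda)$-synchronized word on $(\lambda+1)t$ letters.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_j(i)=\lfloor i/(p2^j)\rfloor\bmod2$. In both constructions, the letter $w_i$ records $i\bmod p$. So if a nonempty word $u$ appears at two positions that differ by $\Delta>0$, then $\Delta$ is an odd multiple of $p2^j$ for some $j\geq0$. We then have $d_j(i+\Delta)\neq d_j(i)$ for all $i$. Hence the first appearance of $u$ cannot cover a position $i$ such that $w_i$ and $w_{i+\Delta}$ both record $d_j$ in the same coordinate.

For \ref{Dense}, let $w_i=(i\bmod p,\,b_i,\,b_i')$, where
\[
b_i=\begin{cases}d_0(i)&\mbox{if $i$ is odd,}\\ d_{\nu(i)+1}(i)&\mbox{if $i$ is even,}\end{cases}
\qquad
b_i'=\begin{cases}d_1(i)&\mbox{if $3\mid i$,}\\ 0&\mbox{otherwise.}\end{cases}
\]
There are at most $2\cdot\frac{2p}3+4\cdot\frac p3=\frac{8p}3$ letters. If $j=0$, then $u$ covers no odd position, since $\Delta$ is even. If $j=1$, then $u$ covers no multiple of $3$, since $3\mid\Delta$. If $j\geq2$, then $u$ covers no odd multiple of $2^{j-1}$, since $2^j\mid\Delta$. In each case $|u|\leq2^j$.

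For \ref{Sparse}, let $w_i=(i\bmod p,\,d_{\nu(i/\lambda)}(i))$ if $\lambda\mid i$, and $w_i=(i\bmod p,\,0)$ otherwise. There are at most $p+t$ letters. Since $t$ is even, $\Delta$ is a multiple of $\lambda2^{j+1}$. So $u$ covers no odd multiple of $\lambda2^j$, and $|u|\leq2\lambda\cdot2^j$.
\end{proof}

\begin{theorem}\label{Upper}
Let $n$, $m$, and $r$ be positive integers.
\begin{enumerate}
\item\label{UpperN} There is a single $\omega$-word on $16\lceil(n+1)/6\rceil$ letters that avoids every avoidable formula with reversal on at most $n$ variables. In particular, $\mu(n)\leq\frac83n+16$.
\item\label{UpperMR} We have $\mu(m,r)\leq m+2\sqrt{m(2r+2)}+4r+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{ModelUnavoidable} and~\ref{Density}, if $m+\gamma r<p$, then a $(p,\gamma)$-synchronized word avoids every avoidable formula with at most $m$ two-way and at most $r$ one-way variables. Part \ref{UpperN} now follows from Lemma~\ref{Words}\ref{Dense} with $p=6\lceil(n+1)/6\rceil$.

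For \ref{UpperMR}, let $\lambda=\lceil\sqrt{m/(2r+2)}\,\rceil$, and let $t$ be the least even integer greater than $m/\lambda+2r$. Then $m+2\lambda r<\lambda t$, so Lemma~\ref{Words}\ref{Sparse} gives
\[
\mu(m,r)\leq(\lambda+1)\left(\frac m\lambda+2r+2\right)\leq m+2\sqrt{m(2r+2)}+4r+4.\qedhere
\]
\end{proof}

Lemmas~\ref{Density} and~\ref{Words} also give the test for avoidability that we use in the next two sections.

\begin{corollary}\label{NoModel}
A formula with reversal that has no model is avoidable.\qed
\end{corollary}

We close this section by showing that the coefficient $\frac83$ cannot be lowered below $\frac32$ if one word is to avoid all of the formulas.

\begin{theorem}\label{Simultaneous}
Let $n\geq19$. If an $\omega$-word $\mathbf w$ on $k$ letters avoids every avoidable formula with reversal on at most $n$ variables, then $k\geq\frac32(n+1)$.
\end{theorem}

\begin{proof}
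Suppose that $k<\frac32(n+1)$. We may assume that $\mathbf w$ is recurrent. Form the digraph on the letters of $\mathbf w$ whose arcs are the factors of length $2$. Every closed walk of at most $n$ steps in the underlying graph makes equally many forward and backward steps. Otherwise, regard the letters of the walk as variables, and take as fragments its arcs and the reversals of its letters. This formula occurs in $\mathbf w$, although it is avoided by $(12\dots(n+1))^\omega$.

Let $C$ be a directed cycle. It has more than $n$ vertices, so at most $n/2$ letters lie outside $C$. Call two distinct letters \emph{siblings} if they have a common in-neighbour, and let $F$ be the set of letters that have a sibling. Two distinct letters of $C$ cannot be siblings or have a common sibling: the shorter path between them in $C$ would complete a forbidden closed walk of at most $k/2+4\leq n$ steps. So the letters of $F$ on $C$ have distinct siblings outside $C$, and $|F|\leq n$.

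If $F$ is empty, then $\mathbf w$ is periodic and contains a square, a contradiction. Otherwise, cut $\mathbf w$ before every letter from $F$ and discard the part before the first cut. A letter with more than one out-neighbour is always followed by a cut, so each block is determined by its first letter. There are thus at most $n$ different blocks. Any $2^n$ consecutive blocks form an occurrence of a classical pattern of length $2^n$ on at most $n$ variables. This pattern is avoidable by Theorem~\ref{Zimin}\ref{ZiminWord}, a contradiction.
\end{proof}

\section{Four one-way variables give linear index}\label{ThetaSection}

For $m\geq1$, define
\[
\theta_m=ab\,v\,ab\,v'\,ab\ \cdot\ ab\,v\,y_1y_2\dots y_m\,v'\,ab\ \cdot\ ay_1\ \cdot\ \rev{y_1}\rev{y_2}\dots\rev{y_m}.
\]
The variables $y_1,\dots,y_m$ are two-way, while $a$, $b$, $v$, and $v'$ are one-way. The first two fragments allow $a$ to be any nonempty proper prefix of $y_1\dots y_m$. In this way, one formula detects a repeated letter at any distance less than $m$.

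\begin{theorem}\label{Theta}
The formula $\theta_m$ is avoidable, and $\ind(\theta_m)\geq m+1$. Hence $\mu(n)\geq n-3$ for all $n\geq 1$.
\end{theorem}

\begin{proof}
Suppose that $f$ is a model of $\theta_m$. The word $f(y_1\dots y_m)$ has rank $0$. Applying Lemma~\ref{Rank}\ref{Equation} with the outer words $f(abv)$ and $f(v'ab)$ gives $f(ab)=f(y_1\dots y_m)$. So $f(a)$ has rank $0$ and begins with $f(y_1)$. But then $f(ay_1)$ has rank $0$ and contains $f(y_1)$ twice, contradicting Lemma~\ref{Rank}\ref{Twice}. By Corollary~\ref{NoModel}, $\theta_m$ is avoidable.

Now let $\mathbf w$ be a recurrent word on at most $m$ letters. We show that $\theta_m$ occurs in $\mathbf w$.

\begin{description}
\item[Case I: Some letter repeats at a distance $j<m$.]
Take a factor $u=u_1\dots u_m$ with $u_1=u_{j+1}$. Put $h(y_i)=u_i$, $h(a)=u_1\dots u_j$, and $h(b)=u_{j+1}\dots u_m$. Then $h(ay_1)$ is a prefix of $u$. By recurrence, we can choose $h(v)$ and $h(v')$ so that $u\,h(v)\,u\,h(v')\,u$ is a factor.

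\item[Case II: Any $m$ consecutive letters are distinct.]
Then $\mathbf w=u^\omega$ for some word $u=u_1\dots u_m$. Put $h(y_i)=u_i$, and send each of $a,b,v,v'$ to $u$.
\end{description}

This gives $\mu(n)\geq n-3$ for $n\geq5$, and the bound is trivial for smaller $n$.
\end{proof}

Together with Theorem~\ref{Upper}\ref{UpperMR}, this yields the following.

\begin{corollary}\label{Four}
For each fixed $r\geq4$, we have $m+1\leq\mu(m,r)\leq m+O(\sqrt m)$.\qed
\end{corollary}

Joining the four fragments of $\theta_m$ with three new variables gives a pattern that occurs in exactly the same recurrent words. So for $n\geq8$, there is even an avoidable \emph{pattern} with reversal on $n$ variables with index at least $n-6$.

\section{The highest index is not $n+o(n)$}\label{ChiSection}

When the alphabet has slightly more letters than there are two-way variables, a word need not contain a repeated letter within reach of a ruler. We show that it must still contain one of two configurations, and we build an avoidable formula that detects both.

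A word has a \emph{$t$-loop} if there are letters $\beta_1,\beta_2$, possibly equal, and factors $\beta_1A_1$ and $\beta_2A_2$ such that $A_1$ ends in $\beta_2$, $A_2$ ends in $\beta_1$, and $1\leq|A_1|,|A_2|\leq t$.

\begin{lemma}\label{Dichotomy}
Let $s$, $e$, and $t$ be positive integers with
\begin{equation}\label{Parameters}
e\geq2s\qquad\mbox{and}\qquad t\geq2e+2e^2/s.
\end{equation}
Let $\mathbf w$ be an $\omega$-word on at most $2t+e$ letters with no $t$-loop. Then $\mathbf w$ has a factor $QBQ'$ such that
\begin{enumerate}
\item $2\leq|B|\leq2t$, and $Q$ and $Q'$ begin with the same letter;
\item each of $Q$ and $Q'$ is a product of exactly $2s$ nonempty words, each of which is a single letter or a common factor of $Q$ and $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $2t+1$ consecutive letters of $\mathbf w$ are distinct. Indeed, if $w_i=w_{i+d}$ with $1\leq d\leq2t$, then $\beta_1=w_i$ and $\beta_2=w_{i+\lceil d/2\rceil}$ give a $t$-loop.

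Let $J=w_1\dots w_t$ and $J'=w_{2t+1}\dots w_{3t}$. At most $e$ letters of the alphabet are missing from $w_1\dots w_{2t}$, and no letter of $J'$ appears in $w_{t+1}\dots w_{2t}$. So $J$ and $J'$ have $q\geq t-e$ letters in common. Call their other letters \emph{private}; each of $J$ and $J'$ has at most $e$ of these. The common letters come in the same order in $J$ and $J'$, as two letters in opposite orders would give a $t$-loop. Let the $j$th common letter be at position $i_j$ of $J$ and position $i_j'$ of $J'$. Then $i_j\geq j$ and $i_j'\leq j+e$.

Among $1,\dots,q$, take $\lfloor q/e\rfloor$ disjoint groups of $e$ consecutive indices. The number of groups exceeds $t/e-2\geq2e/s$. The group $j,\dots,j+e-1$ determines a factor $Q$ of $J$, running from $i_j$ to $i_{j+e-1}$, and a factor $Q'$ of $J'$, running from $i_j'$ to $i_{j+e-1}'$. Since there are at most $2e$ private letters, we can choose a group for which $Q$ and $Q'$ together contain fewer than $s$ of them. Both words begin with the $j$th common letter, and the factor $B$ of $\mathbf w$ between them satisfies
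\[
2\leq t\leq|B|=2t+i_j'-i_{j+e-1}-1\leq2t.
\]

Break the sequence of the $e$ common letters wherever two consecutive ones are separated by a private letter in $Q$ or in $Q'$. This leaves at most $s$ words, each a common factor of $Q$ and $Q'$. Adding the private letters, we write each of $Q$ and $Q'$ as a product of fewer than $2s$ words of the required kind. Since $|Q|,|Q'|\geq e\geq2s$, we can subdivide these words until there are exactly $2s$.
\end{proof}

A single formula cannot specify in advance which of the pieces are letters and which are common factors, so we need a disjunction. Let $x$ be a one-way variable of a formula $\phi$, and let $U_1$ and $U_2$ be nonempty factors of $\phi$ containing no letter of $\rev{\Sigma}$. To \emph{add the clause} $(x;U_1,U_2)$ to $\phi$, take eight new one-way variables $\ell_i,\ell_i',v_i,v_i'$, where $i\in\{1,2\}$. Write $P_i=\ell_i\,x\,\ell_i'$, and add the four fragments
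\[
P_2\,v_1\,P_1\,v_1'\,P_2\ \cdot\ P_2\,v_1\,U_1\,v_1'\,P_2\ \cdot\ P_1\,v_2\,P_2\,v_2'\,P_1\ \cdot\ P_1\,v_2\,U_2\,v_2'\,P_1.
\]

\begin{lemma}\label{Clause}
Let $\phi'$ be obtained from $\phi$ by adding the clause $(x;U_1,U_2)$.
\begin{enumerate}
\item\label{Sound} Every model $f$ of $\phi'$ satisfies $\rk f(x)\leq\max\{\rk f(U_1),\rk f(U_2)\}$.
\item\label{Complete} Let $\phi$ occur in a recurrent word $\mathbf w$ through $h$. If $h(x)$ is an interior factor of $h(U_1)$ or of $h(U_2)$, then $h$ extends to an occurrence of $\phi'$ in $\mathbf w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{Sound}, assume by symmetry that $\rk f(P_1)\leq\rk f(P_2)$. If $\rk f(U_1)<\rk f(P_1)$, then Lemma~\ref{Rank}\ref{Equation}, applied to the first two new fragments, gives $f(U_1)=f(P_1)$, which is absurd. So $\rk f(x)\leq\rk f(P_1)\leq\rk f(U_1)$.

For \ref{Complete}, assume by symmetry that $h(x)$ is an interior factor of $h(U_1)$. Choose the images of $\ell_1$ and $\ell_1'$ so that $h(P_1)=h(U_1)$. Now use recurrence three times.
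\begin{itemize}
\item Choose the images of $v_2$ and $v_2'$ so that $h(P_1v_2U_2v_2'P_1)$ is a factor of $\mathbf w$.
\item The words $h(P_1v_2)$, $h(x)$, and $h(v_2'P_1)$ are now factors. Choose the images of $\ell_2$ and $\ell_2'$ so that $h(P_1v_2P_2v_2'P_1)$ is a factor.
\item The word $h(P_2)$ is now a factor. Choose the images of $v_1$ and $v_1'$ so that $h(P_2v_1P_1v_1'P_2)$ is a factor. This word is also the image of the remaining fragment.\qedhere
\end{itemize}
\end{proof}

We now define a formula $\chi_{t,s}$. To \emph{add a ruler} of length $j$, take $j$ new variables $y_1,\dots,y_j$, and add the fragments $y_1\dots y_j$ and $\rev{y_1}\dots\rev{y_j}$. We refer to the first of these as the ruler. Write $X=x_1\dots x_{2s}$ and $X'=x_1'\dots x_{2s}'$, and let
\[
W=y\,X\,b_1b_2\,X'\,y'.
\]
Call the $4s+2$ variables of $Xb_1b_2X'$ the \emph{pieces}. Start with the formula
\[
W\cdot\rev{y}\cdot\rev{(y')}\cdot c_1a_1d_2\cdot c_2a_2d_1\cdot c_1d_1\cdot c_2d_2.
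\]
Add two rulers $Y_1$ and $Y_2$ of length $t+2$, and a ruler $V_x$ of length $3$ for each piece $x$. Finally, add the following $4s+4$ clauses:
\begin{align*}
&(x_i;\ V_{x_i},\ b_2X'y'), &&(x_i';\ V_{x_i'},\ yXb_1) &&\mbox{for } 1\leq i\leq2s,\\
&(b_j;\ V_{b_j},\ Y_j), &&(a_j;\ Y_j,\ W) &&\mbox{for } j\in\{1,2\}.
\end{align*}
The result is $\chi_{t,s}$. Its numbers of two-way and one-way variables are, respectively,
\begin{align*}
2+2(t+2)+3(4s+2)&=2t+12s+12,\\
(4s+2)+6+8(4s+4)&=36s+40.
\end{align*}

\begin{theorem}\label{Chi}
The formula $\chi_{t,s}$ is avoidable. If the integer $e$ satisfies \eqref{Parameters}, then $\ind(\chi_{t,s})>2t+e$.
\end{theorem}

\begin{proof}
Suppose that $f$ is a model of $\chi_{t,s}$ in $\mathbf z_p$. The images of the rulers, and of $y$ and $y'$, have rank $0$. We apply Lemma~\ref{Clause}\ref{Sound} to each clause in turn. The clauses for $b_1$ and $b_2$ show that their images have rank $0$. The clauses for the $x_i$ then give $\rk f(X)\leq\rk f(X')$, and those for the $x_i'$ give the reverse inequality. So $f(X)$, $f(X')$, and $f(W)$ have a common rank $j$. If $j\geq1$, then $\zeta_j$ appears twice in $f(W)$, contradicting Lemma~\ref{Rank}\ref{Twice}. Hence $\rk f(W)=0$, and the last two clauses show that $f(a_1)$ and $f(a_2)$ have rank $0$.

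Let $\alpha_1,\alpha_2\in\{1,\dots,p-1\}$ be the first letters of $f(a_1)$ and $f(a_2)$. By Lemma~\ref{Rank}\ref{Position}, every nonempty factor determines its position modulo $p$. Both $a_2$ and $d_2$ follow $c_2$, so $f(d_2)$ begins with $\alpha_2$. The fragment $c_1a_1d_2$ now shows that $f(a_1)\alpha_2$ is a factor of rank $0$, that is, a factor of $T$. Therefore $\alpha_1<\alpha_2$. By symmetry $\alpha_2<\alpha_1$, a contradiction. So $\chi_{t,s}$ is avoidable by Corollary~\ref{NoModel}.

Now let $\mathbf w$ be a recurrent word on at most $2t+e$ letters. By Lemma~\ref{Clause}\ref{Complete}, it suffices to find an occurrence $h$ of the formula without its clauses such that, for every clause $(x;U_1,U_2)$, the word $h(x)$ is an interior factor of $h(U_1)$ or of $h(U_2)$. We send all two-way variables to single letters. A ruler of length $j$ can then be sent to any factor of length $j$. In particular, by recurrence, its image can be made to contain any given factor of length at most $j-2$ in its interior.

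\begin{description}
\item[Case I: $\mathbf w$ has a $t$-loop.]
Put $h(c_j)=\beta_j$ and $h(a_j)=A_j$. Let $h(d_2)$ be a letter that follows $\beta_1A_1$, and let $h(d_1)$ be a letter that follows $\beta_2A_2$. Since $A_1$ ends in $\beta_2$ and $A_2$ ends in $\beta_1$, the words $h(c_2d_2)$ and $h(c_1d_1)$ are factors too. Choose $h(Y_j)$ with $A_j$ in its interior. Send $W$ to any factor of length $|W|$, one letter per variable, and for each piece $x$ choose $h(V_x)$ with middle letter $h(x)$.

\item[Case II: $\mathbf w$ has no $t$-loop.]
Take $QBQ'$ as in Lemma~\ref{Dichotomy}. Send the $x_i$ and the $x_i'$ to the words in the factorizations of $Q$ and $Q'$. Write $B=h(b_1)h(b_2)$ with $1\leq|h(b_j)|\leq t$, and choose $h(Y_j)$ with $h(b_j)$ in its interior. Let $h(y)$ and $h(y')$ be the letters on either side of some appearance of $QBQ'$.

If $h(x_i)$ is a letter, choose $h(V_{x_i})$ with this middle letter. Otherwise $h(x_i)$ is a factor of $Q'$, and hence an interior factor of $h(b_2X'y')$. Treat the $x_i'$ in the same way, and send the unused rulers to arbitrary factors of length $3$.

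Finally, let $\beta$ be the first letter of $Q$ and $Q'$, and define $A$ by $\beta A=QB\beta$. Then $A$ ends in $\beta$ and is an interior factor of $h(W)$. For $j\in\{1,2\}$, put $h(c_j)=\beta$ and $h(a_j)=A$, and let $h(d_j)$ be a letter that follows $\beta A$.\qedhere
\end{description}
\end{proof}

\begin{corollary}\label{Lower}\
\begin{enumerate}
\item\label{LowerN} For every $n\geq1$, we have $\mu(n)\geq\frac{778}{777}n-101$.
\item\label{LowerMR} If $r\geq76$ and $m\geq1200r$, then
\[
m+\tfrac1{100}\sqrt{mr}\leq\mu(m,r)\leq m+3\sqrt{mr}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For \ref{LowerN}, let $s=\lfloor(n-52)/37296\rfloor$, and note that $37296=48\cdot777$. If $s\leq0$, then the bound is weaker than that of Theorem~\ref{Theta}. Otherwise, put $e=96s$ and $t=\lfloor(n-48s-52)/2\rfloor$. Then $t\geq18624s=2e+2e^2/s$, so \eqref{Parameters} holds. The formula $\chi_{t,s}$ has $2t+48s+52\leq n$ variables, and its index is at least
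\[
2t+e+1\geq n+48s-52>n+\frac{n-52}{777}-100>\frac{778}{777}n-101.
\]

For \ref{LowerMR}, the upper bound follows from Theorem~\ref{Upper}\ref{UpperMR}, since in this range $2\sqrt{m(2r+2)}\leq2.85\sqrt{mr}$ and $4r+4\leq0.12\sqrt{mr}$. For the lower bound, put
\[
s=\left\lfloor\frac{r-40}{36}\right\rfloor,\qquad t=\left\lfloor\frac{m-12s-12}2\right\rfloor,\qquad e=\left\lfloor\frac{\sqrt{st}}2\right\rfloor.
\]
Then $s\geq1$, $r\leq111s$, $m\geq40000s$, and $t\geq m/4\geq16s$. It follows that $e\geq2s$ and that both $2e$ and $2e^2/s$ are at most $t/2$, so \eqref{Parameters} holds. The formula $\chi_{t,s}$ has at most $m$ two-way and at most $r$ one-way variables, and its index is at least
\[
2t+e+1\geq m-25s+\tfrac14\sqrt{ms}\geq m+\tfrac18\sqrt{ms}\geq m+\tfrac1{100}\sqrt{mr}.\qedhere
\]
\end{proof}

\section{Three one-way variables give only logarithmic index}\label{ThreeSection}

In this section, we show that the four one-way variables of $\theta_m$ are needed.

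\begin{theorem}\label{Three}
There is an absolute constant $C$ such that
\[
\kappa(m)\leq\mu(m,r)\leq\max\{\kappa(m),C\}
\]
for all $m\geq2$ and $0\leq r\leq3$. In particular, $\mu(m,r)=\kappa(m)$ for all sufficiently large $m$.
\end{theorem}

The lower bound is given by Ochem's formula \eqref{Cycle} with $b=\kappa(m)-1$. The upper bound is the combination of Lemma~\ref{NoHeight} and Lemma~\ref{Bounded} below.

A \emph{height function} for $\phi$ is an integer-valued function $\eta$ on the vertices of the adjacency graph of $\phi^\flat$ that is constant on each component and satisfies $\eta(y^+)-\eta(y^-)=1$ for every two-way variable $y$. Given $\eta$, we write $\alpha(x)=\eta(x^+)-\eta(x^-)$ for every variable $x$.

\begin{lemma}\label{NoHeight}
If $\phi$ has at most $m$ two-way variables and no height function, then $\ind(\phi)\leq\max\{\kappa(m),4\}$.
\end{lemma}

\begin{proof}
Form a directed multigraph on the components of the adjacency graph of $\phi^\flat$, with an arc from the component of $y^-$ to that of $y^+$ for each two-way variable $y$. Since there is no height function, the underlying graph has a cycle whose numbers of forward and backward arcs differ by some $d$ with $1\leq d\leq m$. Let $K=\max\{\kappa(m),4\}$. As $\lcm(3,\dots,K)=\lcm(1,\dots,K)>m$, some $k$ with $3\leq k\leq K$ does not divide $d$.

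Suppose that $\phi$ occurs in $(12\dots k)^\omega$ through $h$. Label $x^-$ by the first letter of $h(x)$, and $x^+$ by the letter that follows $h(x)$. The labels are constant on components, and they increase by $1$ modulo $k$ along each arc. So $k\mid d$, a contradiction.
\end{proof}

The next lemma adapts a construction described in \cite[Section 5]{CMR2017}.

\begin{lemma}\label{Lift}
Let $\eta$ be a height function for $\phi$. Let $S$ be a set of variables that contains all two-way variables, and suppose that $\alpha(x)\geq1$ for all $x\in S$. If $\delta_S(\phi^\flat)$ is unavoidable, then $\phi$ is unavoidable.
\end{lemma}

\begin{proof}
After adding a constant to $\eta$, we may choose $p\geq2$ so that $1\leq\eta\leq p$. Write $[i,j)$ for the possibly empty factor $i(i+1)\dots(j-1)$ of $T$. By Theorem~\ref{Zimin}\ref{ZiminWord}, the formula $\delta_S(\phi^\flat)$ occurs in a Zimin word through some morphism $g$. For $x\in S$, put $f(x)=[\eta(x^-),\eta(x^+))$. For $x\notin S$, write $g(x)=\sigma_1\dots\sigma_l$ as a product of letters, and put
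\[
f(x)=[\eta(x^-),p)\ \sigma_1T\sigma_2T\dots T\sigma_l\ [1,\eta(x^+)).
\]
Whenever $xx'$ is a factor of $\phi^\flat$, we have $\eta(x^+)=\eta(x'^-)$. So in the $f$-image of a fragment, consecutive Zimin letters are separated by exactly $T$, the first is preceded by a suffix of $T$, and the last is followed by a prefix of $T$. These letters spell a factor of a Zimin word; if there are none, then the image is a factor of $T$. Thus $f$ is a model, and Lemma~\ref{ModelUnavoidable} applies.
\end{proof}

\begin{lemma}\label{Bounded}
Let $\phi$ be an avoidable formula with reversal that has a height function $\eta$ and at most three one-way variables. Then $\ind(\phi)\leq32\cdot30^{34}$.
\end{lemma}

\begin{proof}
Let $S$ and $V$ be the sets of two-way and one-way variables. By Lemma~\ref{Lift}, the classical formula $\psi=\delta_S(\phi^\flat)$ is avoidable. In particular, $V$ is nonempty. Let $D$ be the set of positive integers of the form $-\alpha(x_1)-\dots-\alpha(x_l)$, where $1\leq l\leq4$ and $x_1,\dots,x_l\in V$. Then $|D|\leq3+6+10+15=34$. Let $\mathbf w$ be a $(12,1)$-synchronized word on $32$ letters, as given by Lemma~\ref{Words}\ref{Dense}, and define $\mathbf w'$ by
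\[
w_i'=\left(w_i,\ \left(\lfloor10i/g\rfloor\bmod30\right)_{g\in D}\right).
\]
We show that $\mathbf w'$ avoids $\phi$.

For $L\geq1$, call an integer an \emph{$L$-shift} if it is the difference of two positions, possibly equal, at which the same factor of length at least $L$ appears in $\mathbf w'$. We first prove the following claim.
\begin{quote}
$(\ast)$ If $g\in D\cup\{0\}$ and $1\leq l\leq4L$, then $g+l$ is not a sum of at most ten $L$-shifts.
\end{quote}
Suppose otherwise. Every $L$-shift is a multiple of $12\cdot2^{\lceil\log_2L\rceil}$, so $g+l\geq12L$. Hence $g\geq8L$, which gives $g\in D$ and $g<g+l<2g$. On the other hand, the coordinate of $\mathbf w'$ indexed by $g$ shows that every $L$-shift is at distance less than $g/10$ from a multiple of $3g$. So $g+l$ is at distance less than $g$ from a multiple of $3g$, a contradiction.

Now suppose that $\phi$ occurs in $\mathbf w'$ through $h$. The two-way variables are sent to single letters. Order $V$ by nondecreasing length of image, and let $a$ be its first element.

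We claim that between any two appearances of a variable $x\in V$ in a fragment, there is a later variable of $V$. Otherwise, let $x$ be the earliest variable for which this fails. There is then a factor $xUx$ of $\phi^\flat$ in which all one-way variables of $U$ are earlier than $x$. There are at most two such variables and they satisfy the claim, so together they appear at most three times in $U$. The sum of $\alpha$ over the letters of $xU$ telescopes to $0$. Hence the number $g$ of appearances of two-way variables in $U$ belongs to $D\cup\{0\}$. With $L=|h(x)|$, the $L$-shift $|h(xU)|$ equals $g+l$ for some $l$ with $1\leq l\leq4L$, contradicting $(\ast)$.

It follows that every fragment of $\delta_{\{a\}}(\psi)$ is a factor of $bcb$, where $b$ and $c$ are the second and third elements of $V$, if they exist. So $\delta_{\{a\}}(\psi)$ is unavoidable. Since $\phi$ is avoidable, Lemma~\ref{Lift} applied to $S\cup\{a\}$ gives $\alpha(a)\leq0$. Since $\psi$ is avoidable, Theorem~\ref{Zimin}\ref{Free} gives a path from $a^+$ to $a^-$ in the adjacency graph of $\psi$. This path has at most five edges.

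Let $L=|h(a)|$. For each $x\in V$, fix a position $i_x$ at which $h(x)$ appears, and put
\[
\pi(x^-)=i_x-\eta(x^-),\qquad\pi(x^+)=i_x+|h(x)|-\eta(x^+).
\]
An edge between $x^+$ and $x'^-$ comes from a factor $xUx'$ of $\phi^\flat$ with $U\in S^*$. Here $|h(U)|=|U|=\eta(x'^-)-\eta(x^+)$. If $h(xUx')$ appears at position $i$, and $i'=i+|h(xU)|$, then
\[
\pi(x^+)-\pi(x'^-)=(i_x-i)+(i'-i_{x'}),
\]
which is a sum of two $L$-shifts. Adding along the path, we find that $\pi(a^+)-\pi(a^-)=L-\alpha(a)$ is a sum of at most ten $L$-shifts. Since $-\alpha(a)\in D\cup\{0\}$, this contradicts $(\ast)$.
\end{proof}

\section{Conclusion}

We have shown that the highest avoidability index in an $n$-avoidance basis for formulas with reversal is $\Theta(n)$, and that for large $n$ it exceeds $n+2$ by a positive proportion of $n$. With at most three one-way variables the highest index is logarithmic, while four one-way variables already make it linear.

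We have not determined the leading constant. Our results give
\[
\frac{778}{777}\leq\liminf_{n\to\infty}\frac{\mu(n)}n\leq\limsup_{n\to\infty}\frac{\mu(n)}n\leq\frac83,
\]
and we do not expect either bound to be sharp. It would be interesting to know whether $\mu(n)/n$ converges. By Theorem~\ref{Simultaneous}, any upper bound with a coefficient below $\frac32$ must use words that depend on the formula.

The small cases also remain open. We do not know whether $\mu(4)=6$, or for which $n$ the equality $\mu(n)=n+2$ first fails. Finally, the least $r$ for which $\mu(m,r)-m$ is unbounded above lies between $4$ and $76$, and we leave its value as a problem.

\end{document}
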